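\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gd{\delta}
\newcommand\gl{\lambda}
\newcommand\go{\omega}
\newcommand\gf{\varphi}
\newcommand\op{o_{\mathrm p}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\kgr{\mathcal K_{\mathrm{gr}}}
\newcommand\kqt{\mathcal K_{\mathrm{qt}}}
\newcommand\kft{\mathcal K_{\mathrm{ft}}}

\begin{document}

\title[The clique number of a power-law random graph]
{A short proof for the clique number of a power-law random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Janson, {\L}uczak
and Norros on the clique number of a random graph whose vertex weights have
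a power-law tail with exponent $\ga$. For $\ga\le2$ we take expectations in
one deterministic inequality. For $\ga>2$ we show that a typical triangle
meets no other triangle; this both excludes larger cliques and determines
the probability that there is a triangle. The proof also gives convergence
in mean for $\ga<2$, and a bounded mean for $\ga=2$.
\end{abstract}

\maketitle

\section{Introduction}

A sparse random graph may contain very large cliques if its degrees are
uneven enough. Janson, {\L}uczak and Norros~\cite{JLN} made this precise for
a Poissonian model $G(n,\ga)$ with power-law weights, defined in
Section~\ref{Smodel}. The clique number has order
$n^{1-\ga/2}(\log n)^{-\ga/2}$ when $\ga<2$, is tight but has no fixed bound
when $\ga=2$, and is two or three with probability tending to one when
$\ga>2$.

We prove their result (Theorem~\ref{T1}), with all its constants, using
nothing beyond Markov's and Chebyshev's inequalities and dominated
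convergence. The main saving is for $\ga\ge2$. There the proof in~\cite{JLN}
truncates the weights in three different ways, finds the limits of all
factorial moments of a truncated triangle count, and removes the truncation
by an approximation theorem. Here the upper bound for $\ga=2$ is a single
expectation. The case $\ga>2$ rests on one union bound (Lemma~\ref{Ltri}),
with no truncation of the graph, no moment of the weights beyond the second,
and no appeal to a Poisson limit theorem. For $\ga<2$ we keep the division
into light and heavy vertices and the first moment bound for light cliques
from~\cite{JLN}. Since we work with expectations, we need neither a
comparison with $G(n,p)$ nor estimates conditioned on typical weights, and
the exact constant appears without a limit in an auxiliary parameter.

Cliques in scale-free graphs were studied earlier by Bianconi and
Marsili~\cite{BM}. Our lower bound for $\ga<2$ is the usual deletion
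method~\cite{AS}; Kurauskas and Bloznelis~\cite{KB}, adapting~\cite{JLN},
used it with the same threshold for random intersection graphs. Cutting the
weights at order $\sqrt n$ to count small cliques also appears in Janssen,
van Leeuwaarden and Shneer~\cite{JLS}. For models normalized by the total
weight, Lienau~\cite{L} obtained Poisson limits for cycle counts under a
second moment condition, using a conditional Chen--Stein bound and the
Marcinkiewicz--Zygmund law of large numbers. Our treatment of triangles
borrows the size-biasing idea behind the Chen--Stein method~\cite{Chen,BHJ},
and differentiates a generating function as in Janson~\cite{J}. No result
from these works is assumed below.

\section{The model and the results}\label{Smodel}

Fix $\ga,a,b,x_0>0$. Give the vertices $1,\dots,n$ independent weights
$W_1,\dots,W_n$, each distributed as a non-negative random variable $W$ with
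\begin{equation}\label{tail}
  \P(W>x)=ax^{-\ga}\qquad\text{for } x\ge x_0 .
\end{equation}
Given the weights, the pairs $\{i,j\}$ become edges of $G(n,\ga)$
independently, with probabilities
\begin{equation}\label{pij}
  p_{ij}=1-e^{-\gl_{ij}}\le\gl_{ij},\qquad\text{where }\gl_{ij}=bW_iW_j/n .
\end{equation}
This is the variant of the Norros--Reittu graph~\cite{NR} considered
in~\cite{JLN}. We write $\go$ for its clique number. Limits are taken as
$n\to\infty$ unless we say otherwise, \emph{whp} means with probability
tending to one, and $\E(\xi;D)$ stands for $\E(\xi\mathbf 1_D)$.

\begin{theorem}[\cite{JLN}]\label{T1}\leavevmode
\begin{enumerate}
\item[(i)] For $0<\ga<2$ we have $\go/m\pto1$, where
\[
  m=c\,n^{1-\ga/2}(\log n)^{-\ga/2},\qquad
  c=ab^{\ga/2}(1-\ga/2)^{-\ga/2}.
\]
\item[(ii)] For $\ga=2$ we have $\sup_n\P(\go>C)\to0$ as $C\to\infty$, but
$\liminf_n\P(\go\ge k)>0$ for every $k$.
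\item[(iii)] For $\ga>2$, let $\mu=\frac16(b\E W^2)^3\in(0,\infty)$. Then
\[
  \P(\go=2)\to e^{-\mu},\qquad \P(\go=3)\to1-e^{-\mu}.
\]
In particular, $\go\in\{2,3\}$ whp.
\end{enumerate}
\end{theorem}

We shall obtain slightly more: $\E|\go/m-1|\to0$ in (i), and
$\sup_n\E\go<\infty$ in (ii).

The same estimates give the companion result of~\cite{JLN} on finding a
large clique. List the vertices by decreasing weight, breaking ties
arbitrarily. Let $\kft$ be the longest initial segment of the list that is a
clique, and let $\kqt$ consist of the vertices adjacent to all their
predecessors. Let $\kgr$ be obtained by scanning the list and keeping each
vertex that is adjacent to all those kept so far. These three sets are
cliques, and $\kft\subseteq\kqt\subseteq\kgr$.

\begin{theorem}[\cite{JLN}]\label{T2}
For $0<\ga<2$,
\[
  |\kgr|/\go\pto1,\qquad |\kqt|/\go\pto1,\qquad |\kft|/\go\pto2^{-\ga/2}.
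\]
\end{theorem}

\section{The proof for $\ga<2$ (infinite variance)}\label{S<2}

The following lemma holds for every $\ga$. Given a threshold $t>0$, call a
vertex \emph{heavy} if its weight exceeds $t$, and \emph{light} otherwise.
Let $H$ count the heavy vertices, $N$ the non-adjacent pairs of heavy
vertices, and $Y_k$ the cliques formed by $k$ light vertices. Put
\[
  h=\E H=n\P(W>t),\qquad \gd=e^{-bt^2/n}.
\]
Note that $H$ is binomial, so its variance is at most $h$.

\begin{lemma}\label{Lsplit}
For every $k\ge1$,
\begin{equation}\label{split}
  H-N\le\go\le H+Y_k+k-1 .
\end{equation}
Moreover, $\E N\le h^2\gd$ and $\E\go\le h+2\gd^{-1}\log n+2$.
\end{lemma}

\begin{proof}
Deleting from the heavy set one end of each non-adjacent pair leaves a
clique. Deleting from a largest clique its heavy vertices, and one vertex of
each light $k$-clique in it, leaves fewer than $k$ vertices. This proves
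\eqref{split}.

By \eqref{pij}, $1-p_{ij}\le\gd$ for a heavy pair and $p_{ij}\le1-\gd$ for a
light pair. Hence $\E N\le\binom n2(h/n)^2\gd\le h^2\gd$, and
\[
  \E Y_k\le n^k(1-\gd)^{\binom k2}\le\bigl(ne^{-\gd(k-1)/2}\bigr)^k .
\]
For $k=1+\lceil2\gd^{-1}\log n\rceil$ this is at most $1$, and taking
expectations in \eqref{split} gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
Put $\gb=1-\ga/2$. We specify the threshold through $\gd$, so that
$t^2=(n/b)\log(1/\gd)$. For $t\ge x_0$, \eqref{tail} gives
\begin{equation}\label{h}
  h=ab^{\ga/2}n^{\gb}\bigl(\log(1/\gd)\bigr)^{-\ga/2}
   =m\Bigl(\frac{\gb\log n}{\log(1/\gd)}\Bigr)^{\ga/2}.
\end{equation}

First take $\gd=n^{-\gb}\log^2n$. Then $h\sim m$, and
$\gd^{-1}\log n=n^\gb/\log n=o(m)$ because $\ga<2$. By Lemma~\ref{Lsplit},
$\E\go\le m+o(m)$.

Now take $\gd=n^{-\gb}$. Then $h=m$ for large $n$, so $\E|H-m|\le\sqrt m$
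and $\E N\le m^2n^{-\gb}=o(m)$. Since $\go-H+N\ge0$,
\[
  |\go-m|\le(\go-H+N)+N+|H-m| .
\]
Therefore $\E|\go-m|\le(\E\go-m)+2\E N+\sqrt m\le o(m)$, and Markov's
inequality gives $\go/m\pto1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
A heavy vertex outside $\kqt$ is the later end of a non-adjacent heavy pair.
Hence $H-N\le|\kqt|\le|\kgr|\le\go$. For $\gd=n^{-\gb}$ we have just seen
that both extremes are $(1+\op(1))m$, which gives the first two limits.

For $\kft$ we argue as in~\cite{JLN}. Let $t_\gamma$ be the threshold with
$\gd=n^{-\gamma}$, and $H_\gamma$ the corresponding value of $H$. By
\eqref{h} and Chebyshev's inequality, $H_\gamma/m\pto(\gb/\gamma)^{\ga/2}$
for fixed $\gamma>0$. If $\gamma=2\gb$, then $\E N\le m^2n^{-2\gb}\to0$, so
whp $|\kft|\ge H_{2\gb}$. If $\gamma<2\gb$, choose
$\gamma'\in(\gamma,2\gb)$. Given the weights, the $M=H_\gamma-H_{\gamma'}$
vertices with weights in $(t_\gamma,t_{\gamma'}]$ form a clique with
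probability at most $\exp\bigl(-n^{-\gamma'}\binom M2\bigr)$. This tends to
$0$ in probability, since $M/m$ has a positive limit in probability and
$m^2n^{-\gamma'}\to\infty$. Thus whp $|\kft|<H_\gamma$. Letting
$\gamma\uparrow2\gb$ gives $|\kft|/m\pto2^{-\ga/2}$.
\end{proof}

\section{The case $\ga=2$ (variance only just infinite)}\label{S=2}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
We use \eqref{split} with $t=\sqrt n$ and $k=4$. By \eqref{tail},
$A=\sup_{x>0}x^2\P(W>x)$ is finite. We have $h\le A$ and
\[
  \E(W^3;W\le t)\le\int_0^t3x^2\P(W>x)\,dx\le3A\sqrt n .
\]
Each vertex of a $4$-clique lies on three of its six edges, so by
\eqref{pij}
\begin{equation}\label{Y4}
  \E Y_4\le\binom n4\Bigl(\frac bn\Bigr)^6\bigl(3A\sqrt n\bigr)^4
  \le4A^4b^6 .
\end{equation}
Hence $\E\go\le A+4A^4b^6+3$ for all $n$, and Markov's inequality gives the
first claim.

For large $n$ each vertex is heavy with probability $a/n$, and
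$p_{ij}\ge1-e^{-b}$ for heavy pairs. Thus, for every fixed $k$,
\[
  \P(\go\ge k)\ge\P(H=k)\,(1-e^{-b})^{\binom k2}
  \to\frac{e^{-a}a^k}{k!}\,(1-e^{-b})^{\binom k2}>0. \qedhere
\]
\end{proof}

\section{$\ga>2$ (finite variance)}\label{S>2}

Let $X$ be the number of triangles, and let $T$ be the event that
$S=\{1,2,3\}$ is one of them. The variable $Z=b^3W_1^2W_2^2W_3^2$ does not
depend on $n$ and has finite mean $6\mu$. By \eqref{pij},
$n^3p_{12}p_{13}p_{23}$ is at most $Z$ and converges to $Z$, so by dominated
convergence
\begin{equation}\label{mean}
  \binom n3\P(T)\to\mu .
\end{equation}
Let $B$ be the event that two vertices of $S$ have a common neighbour
outside $S$, or that a vertex of $S$ forms a triangle with two vertices
outside $S$.

\begin{lemma}\label{Ltri}
$\P(B)\to0$ and $\binom n3\P(T\cap B)\to0$.
\end{lemma}

\begin{proof}
We have $\E(\gl_{14}\gl_{24})=b^2n^{-2}(\E W)^2\E W^2$, so a union bound and
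\eqref{mean} give
\[
  \P(B)\le3n\E(\gl_{14}\gl_{24})+3n^2\P(T)=O(1/n).
\]
The event $B$ involves no pair inside $S$, so given the weights it is
independent of $T$. Hence
\[
  n^3\P(T\cap B)=\E(n^3p_{12}p_{13}p_{23};B)\le\E(Z;B),
\]
which tends to $0$ because $Z$ is a fixed integrable variable and
$\P(B)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
If $S$ lies in a $4$-clique, then $T\cap B$ occurs. A union bound over all
triples gives $\P(\go\ge4)\le\binom n3\P(T\cap B)\to0$. Also, for a constant
threshold $t>0$ with $\P(W>t)>0$ we have $H/n\pto\P(W>t)$, and so
\[
  \P(\go\le1)\le\E\exp\Bigl(-\frac{bt^2}{n}\binom H2\Bigr)\to0 .
\]
It remains to show that $\P(X=0)\to e^{-\mu}$.

Let $X'$ count the triangles disjoint from $S$. It is determined by weights
and edges disjoint from those that determine $T$, so it is independent of
$T$. Outside $B$ we have $X=X'+\mathbf 1_T$. Consider the polynomial
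$\gf(z)=\E z^X$. Uniformly for $0\le z\le1$,
\begin{align*}
  \gf'(z)=\binom n3\E(z^{X-1};T)
  &=\binom n3\E(z^{X'};T)+o(1)\\
  &=\mu\E z^{X'}+o(1)=\mu\gf(z)+o(1).
\end{align*}
The first equality comes from writing the factor $X$ in $\E(Xz^{X-1})$ as a
sum over triples. The error in the second is at most $\binom n3\P(T\cap B)$.
The third uses independence and \eqref{mean}, and the fourth uses
$\P(X\ne X')\le\P(T)+\P(B)\to0$. Since $\gf(1)=1$ and $\gf(0)=\P(X=0)$,
\begin{equation}\label{ode}
  e^{-\mu}-\P(X=0)
  =\int_0^1e^{-\mu z}\bigl(\gf'(z)-\mu\gf(z)\bigr)\,dz\to0 ,
\end{equation}
as required.
\end{proof}

\section{Final remarks}

\subsection{Algorithms}
We also recover the corollary in~\cite{JLN} that a clique of size
$(1-o(1))\go$ can whp be found in polynomial time. For $\ga<2$, with the
weights as part of the input, this is Theorem~\ref{T2}. For $\ga\ge2$,
choose greedily a maximal family of disjoint $4$-cliques, and let $U$ be
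their union. With $t=\sqrt n$ we have $|U|\le4(H+Y_4)$. The bounds $h\le A$
and \eqref{Y4} hold for all $\ga\ge2$, so whp $|U|\le\log n$. Every clique
has at most three vertices outside $U$, and testing $O(2^{|U|}n^3)$ sets
therefore finds a largest one.

\subsection{Other weight distributions}
Section~\ref{S>2} uses only $0<\E W^2<\infty$, and the bound on $\E\go$ in
Section~\ref{S=2} uses only $\P(W>x)=O(x^{-2})$. If \eqref{tail} is weakened
to $\P(W>x)\sim ax^{-\ga}$, the formulas for $h$ acquire a factor $1+o(1)$,
which does not affect any of the conclusions.

\subsection{The number of triangles}
Integrating over $[z,1]$ instead of $[0,1]$ in \eqref{ode} gives
$\gf(z)\to e^{\mu(z-1)}$. Hence for $\ga>2$ the number of triangles is
asymptotically Poisson with mean $\mu$, as was shown in~\cite{JLN} by the
method of moments.

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley,
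2008.

\bibitem{BHJ}
A. D. Barbour, L. Holst and S. Janson, \emph{Poisson Approximation}, Oxford
University Press, 1992.

\bibitem{BM}
G. Bianconi and M. Marsili, Emergence of large cliques in random scale-free
networks. \emph{Europhys. Lett.} \textbf{74} (2006), 740--746.

\bibitem{Chen}
L. H. Y. Chen, Poisson approximation for dependent trials.
\emph{Ann. Probab.} \textbf{3} (1975), 534--545.

\bibitem{J}
S. Janson, Poisson approximation for large deviations.
\emph{Random Struct. Alg.} \textbf{1} (1990), 221--229.

\bibitem{JLN}
S. Janson, T. {\L}uczak and I. Norros, Large cliques in a power-law random
graph. \emph{J. Appl. Probab.} \textbf{47} (2010), 1124--1135.
arXiv:0905.0561.

\bibitem{JLS}
A. J. E. M. Janssen, J. S. H. van Leeuwaarden and S. Shneer, Counting
cliques and cycles in scale-free inhomogeneous random graphs.
arXiv:1812.04384.

\bibitem{KB}
V. Kurauskas and M. Bloznelis, Large cliques in sparse random intersection
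graphs. arXiv:1302.4627.

\bibitem{L}
M. Lienau, Poisson approximation for cycles in the generalised random graph.
arXiv:2405.08708.

\bibitem{NR}
I. Norros and H. Reittu, On a conditionally Poissonian graph process.
\emph{Adv. Appl. Probab.} \textbf{38} (2006), 59--75.

\end{thebibliography}

\end{document}
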